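\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{myrule}{Rule}

\newcommand{\var}{\mathsf{var}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\st}{\mathsf{star}}
\newcommand{\com}{\mathsf{com}}
\newcommand{\Forest}{\textnormal{\textsc{Forest}}}
\newcommand{\set}[1]{\{#1\}}

\title{Backdoors to Acyclic SAT via Short Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of variables of a CNF formula is a \emph{strong backdoor set} to the
acyclic formulas if each assignment to it leaves a formula whose incidence graph
is a forest. It is a \emph{weak backdoor set} if some assignment leaves such a
formula that is also satisfiable. Gaspers and Szeider proved that, with the size
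$k$ of the set as the parameter,
\begin{enumerate}
\item weak backdoor sets of $r$-CNF formulas can be detected in FPT time, and
\item strong backdoor sets of arbitrary CNF formulas can be approximated in FPT
time, with size at most $2^k$.
\end{enumerate}
We derive both results from one elementary search tree, which branches on a
short cycle and narrows down $k$ sets of candidate variables. The proof needs no
cycle packing theorem, no logic, and no protrusions. It gives Result~2 with $k$
in place of $2^k$, a strengthening first obtained recently by Bilyk, Munduzbaev,
Sharma, and Siam.
\end{abstract}

\section{Introduction}

Satisfiability (SAT) and model counting (\#SAT) are easy for the class \Forest{}
of CNF formulas with acyclic incidence graphs. They remain easy if a few known
variables put the formula into this class however they are assigned. Williams,
Gomes, and Selman~\cite{WGS} called such sets of variables \emph{backdoor sets}.
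The difficulty lies in finding them. Trying all sets of $k$ variables takes time
$n^{O(k)}$, and one would like a \emph{fixed-parameter tractable} (FPT)
algorithm, with running time $f(k)n^{O(1)}$. Gaspers and Szeider~\cite{GS12}
gave two such algorithms. In this paper we give a short common proof of their
two theorems.

\subsection{Weak Backdoor Sets}

Detecting a weak \Forest-backdoor set is W[2]-hard for unrestricted
formulas~\cite{GS12}. The first main theorem of~\cite{GS12} says that it is FPT
for $r$-CNF formulas, for each fixed $r\ge3$. Fomin et al.~\cite{FLMRS} extended
this to base classes of bounded treewidth. Lokshtanov, Panolan, and
Ramanujan~\cite{LPR} treated inputs whose incidence graph excludes a biclique
$K_{t,t}$, and Dreier et al.~\cite{DGGSW} treated inputs that exclude a signed
semi-ladder. Our proof covers all $K_{t,t}$-free incidence graphs, and hence
$r$-CNF formulas (Theorem~\ref{thm:weak}).

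\subsection{Strong Backdoor Sets}

The second main theorem of~\cite{GS12} is an FPT algorithm that either rules out
a strong \Forest-backdoor set of size at most $k$ or finds one of size at most
$2^k$. It implies that SAT and \#SAT are FPT in the size of a smallest such set,
and it was extended to bounded treewidth in~\cite{GS13}. Bilyk et
al.~\cite{BMSS} recently removed the approximation for \Forest. Their running
time is $2^{2^{O(k)}}$ times the length of the formula. Our algorithm is exact
as well and runs in time $2^{2^{O(k)}}n^{O(1)}$ (Theorem~\ref{thm:strong}).

\subsection{One Search for Both Problems}

The proofs in~\cite{GS12} begin with an algorithmic Erd\H{o}s--P\'osa theorem.
If the incidence graph has a small feedback vertex set, they apply Courcelle's
theorem. If it has many disjoint cycles, they compute a small set of variables
that meets every backdoor set of size at most $k$. This last step is the
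hardest. It takes five rules for weak backdoor sets and four different ones for
strong backdoor sets.

The later papers prove more, with further tools: the grid minor theorem
in~\cite{GS13}, protrusion reduction in~\cite{FLMRS,DGGSW}, and unbreakability
in~\cite{LPR}. Bilyk et al.~\cite{BMSS} avoid graph minors. They pass to a
problem on $2^{O(k)}$ simultaneous formulas, and again look for small sets that
must contain a backdoor variable.

Our search never needs such a set. It has a single branching rule, makes no
distinction between graphs with few and with many disjoint cycles, and handles
one vector of truth values at a time. The weak and the strong problem differ
only in how its output is read. The only result we use without proof is that the
models of an acyclic formula can be counted in polynomial time.

\section{Preliminaries}

\paragraph{Graphs}
A \emph{feedback vertex set} of a graph meets all its cycles. A graph is
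\emph{$K_{t,t}$-free} if it has no $K_{t,t}$ subgraph. A set of vertices is
\emph{connected} if it is empty or induces a connected subgraph.

Let $H$ have minimum degree at least $2$. A \emph{branch vertex} is a vertex of
degree at least $3$. A \emph{thread} is the vertex set of a component of the
subgraph induced by the vertices of degree $2$. The \emph{pieces} of $H$ are its
threads and its single branch vertices; they partition $V(H)$. A cycle through a
vertex of degree $2$ uses both edges at that vertex. Hence a cycle that meets a
thread contains the thread and all its neighbors. In particular, every cycle is
a union of pieces.

\paragraph{Acyclic Formulas}
A \emph{clause} is a disjunction of literals without a complementary pair, and a
\emph{CNF formula} $F$ is a conjunction of clauses. It is an \emph{$r$-CNF
formula} if no clause has more than $r$ literals. The \emph{incidence graph}
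$\inc(F)$ joins each variable in $\var(F)$ to the clauses in which it occurs. We
write $n$ for its number of vertices. The formula is \emph{acyclic}, or in
\Forest, if $\inc(F)$ has no cycle. The models of an acyclic formula can be
counted in polynomial time~\cite{FMR,SS}.

For an assignment $\tau:B\to\set{0,1}$ with $B\subseteq\var(F)$, the formula
$F[\tau]$ arises by deleting the satisfied clauses and then the false literals.
As in~\cite[Lemma~1]{GS12} and~\cite{GS13}, surviving clauses keep their
identity, so that $\inc(F[\tau])$ is a subgraph of $\inc(F)$. (Bilyk et
al.~\cite{BMSS} work with a variant in which clauses that become equal are
merged. We do not treat that variant.)

For a variable $x$ and $a\in\set{0,1}$, let
\[
 \st(x,a)=\set{x}\cup\set{c : c \text{ is a clause of $F$ satisfied by } x=a}.
\]
This set induces a star with center $x$ in $\inc(F)$. Deleting the stars
$\st(x,\tau(x))$, $x\in B$, leaves $\inc(F[\tau])$ and possibly some isolated
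variables. This gives the following.

\begin{observation}\label{obs:star}
$F[\tau]$ is acyclic iff $\bigcup_{x\in B}\st(x,\tau(x))$ is a feedback vertex
set of $\inc(F)$.
\end{observation}

\paragraph{Backdoors}
A set $B\subseteq\var(F)$ is a \emph{strong \Forest-backdoor set} if $F[\tau]$
is acyclic for every assignment $\tau$ to $B$. It is a \emph{weak
\Forest-backdoor set} if $F[\tau]$ is acyclic and satisfiable for some such
$\tau$. We look for a backdoor set of size at most $k$. The case $k=0$ is
polynomial, so we assume $1\le k\le|\var(F)|$. Both properties pass to
supersets; in the weak case, extend $\tau$ according to a model. So if there is
a backdoor set of size at most $k$, there is one of size exactly $k$.

\section{Background and Methods}

Fix the truth values $\sigma_1,\dots,\sigma_k$ of the $k$ unknown backdoor
variables. By Observation~\ref{obs:star} we then seek $k$ stars that together
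meet all cycles. There may be about $n^k$ solutions, but we will cover them by
few \emph{boxes} $X_1\times\dots\times X_k$ of variables, each containing only
solutions. A weak backdoor set is found by testing each box for satisfiability.
A strong one is found by intersecting boxes, one for each vector of truth
values.

To construct the boxes we take a cycle with $O(\log n)$ pieces and guess which
star meets which piece. If no star meets a branch vertex of the cycle, then some
star lies inside a thread and is used up. If one star has been guessed to
contain many branch vertices, then few candidates for its center remain, since
otherwise there is a large biclique.

The ingredients have precedents. Lemma~\ref{lem:short} below goes back to
Erd\H{o}s and P\'osa~\cite{EP}, and Raman, Saurabh, and Subramanian~\cite{RSS}
branched on short cycles to find feedback vertex sets. Guo et al.~\cite{GGHNW}
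represented all small minimal feedback vertex sets by products of vertex sets;
see~\cite{Ye} for a use with two graphs at once and~\cite{ST} for recent
generalizations. Narrowing down $k$ candidate sets is known from domination and
covering problems~\cite{TV,Gui}. The closest use for backdoors is by Dreier et
al.~\cite{DGGSW}. After compressing protrusions, they guess a vertex removed by
a weak backdoor set, and if it is a clause they record that one of its literals
has to be used. Our contribution is to combine candidate sets directly with
short cycles, and to observe that the resulting boxes solve the strong problem
too.

We need two standard facts, and include their proofs.

\begin{lemma}\label{lem:short}
Given a nonempty graph $H$ with at most $n$ vertices and minimum degree at least
$2$, one can find in polynomial time a cycle with at most
$4\lceil\log_2 n\rceil$ pieces.
\end{lemma}

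\begin{proof}
A component without branch vertices is a cycle with one piece. If there is no
such component, replace each thread by an edge. This gives a multigraph of
minimum degree at least $3$ on the branch vertices. Take a shortest cycle in it,
counting loops and pairs of parallel edges as cycles, and let
$h=\lceil\log_2 n\rceil$. If this cycle were longer than $2h$, the
non-backtracking walks of length $h$ from a fixed vertex would have distinct
ends. But there are at least $3\cdot2^{h-1}>n$ of them. So the corresponding
cycle of $H$ has at most $2h$ branch vertices and at most $2h$ threads.
\end{proof}

\noindent
The second fact is used only for weak backdoor sets.

\begin{lemma}\label{lem:fvs}
Given a feedback vertex set $Z$ of $\inc(F)$, the satisfiability of $F$ can be
decided in time $2^{|Z|}n^{O(1)}$.
\end{lemma}

\begin{proof}
We compute the probability $p(F)$ that a uniformly random assignment satisfies
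$F$. Let $x$ be a variable and $c$ a clause with $|c|$ literals. Let $F-c$ be
$F$ without $c$, and let $\tau_c$ be the assignment to the variables of $c$ that
falsifies it. Then
\[
 p(F)=\tfrac12\,p(F[x=0])+\tfrac12\,p(F[x=1]),\qquad
 p(F)=p(F-c)-2^{-|c|}\,p((F-c)[\tau_c]).
\]
The incidence graphs on the right are subgraphs of $\inc(F)-x$ and of
$\inc(F)-c$, respectively. Eliminating the vertices of $Z$ in turn leaves at
most $2^{|Z|}$ acyclic formulas, whose models we count.
\end{proof}

\section{Boxes of Good Tuples}\label{sec:boxes}

Let $G=\inc(F)$. Fix an integer $t\ge2$ and a vector $\sigma\in\set{0,1}^k$. A
tuple $(x_1,\dots,x_k)$ of variables, not necessarily distinct, is
\emph{$\sigma$-good} if $\bigcup_{i=1}^k\st(x_i,\sigma_i)$ is a feedback vertex
set of $G$. For a nonempty set $X$ of candidates for $x_i$, let
\[
 \com_i(X)=\bigcap_{x\in X}\st(x,\sigma_i)
\]
be the common part of their stars. This set can only grow when $X$ shrinks. It
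contains a variable $x$ only if $X=\set{x}$.

Each node of our search tree holds an induced subgraph $H$ of $G$ and nonempty
sets $X_1,\dots,X_k$ of variables. The root has depth $0$ and holds $H=G$ and
$X_1=\dots=X_k=\var(F)$. At every node we carry out the following three rules in
order.

\begin{myrule}[Prune]\label{rule:prune}
While $H$ has a vertex of degree at most $1$, delete it.
\end{myrule}

\begin{myrule}[Stop]\label{rule:stop}
If $H$ has no vertices, output the box $X_1\times\dots\times X_k$. If $H$ has no
vertices or the node has depth $2kt$, the node is a leaf and
Rule~\ref{rule:branch} is skipped.
\end{myrule}

\begin{myrule}[Branch]\label{rule:branch}
Find a cycle $C$ in $H$ by Lemma~\ref{lem:short}. For each piece $P$ on $C$ and
each index $i\in\set{1,\dots,k}$ for which
\[
 X_i'=\set{x\in X_i : \st(x,\sigma_i)\cap P\ne\emptyset}
\]
is nonempty, create a child in which $X_i$ is replaced by $X_i'$ and the
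vertices of $P\cup\com_i(X_i')$ are deleted from $H$.
\end{myrule}

We first show that the boxes contain only good tuples. This holds for every
formula.

\begin{lemma}\label{lem:sound}
Suppose that a leaf outputs $X_1\times\dots\times X_k$, and let
$R=\bigcup_{i=1}^k\com_i(X_i)$. Then every cycle of $G$ meets $R$ or contains
one of the pieces chosen on the path to this leaf. Moreover, every tuple in the
box is $\sigma$-good.
\end{lemma}

\begin{proof}
Let $D$ be a cycle of $G$. All vertices are deleted along the path, so consider
the first deletion that affects $D$. Just before it, $D$ is a cycle of $H$, so
the deletion is made by Rule~\ref{rule:branch}. Either $D$ meets
$\com_i(X_i')$, which is a subset of $R$, or $D$ meets the piece $P$ and
therefore contains it.

For any tuple in the box, the union of its stars contains $R$ and, by the
definition of $X_i'$, meets every chosen piece. So it meets $D$.
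\end{proof}

Next we show that no solution is lost if $G$ has no large biclique.

\begin{lemma}\label{lem:complete}
If $G$ is $K_{t,t}$-free, then every $\sigma$-good tuple $(b_1,\dots,b_k)$ of
distinct variables lies in some output box.
\end{lemma}

\begin{proof}
Write $T_j=\st(b_j,\sigma_j)\cap V(H)$ for what remains of the $j$th star. We
descend from the root, maintaining the invariant
\begin{equation}\label{eq:inv}
 b_j\in X_j \text{ and $T_j$ is connected, for all } j.
\end{equation}
It holds at the root. Rule~\ref{rule:prune} preserves it, since deleting a
vertex of degree at most $1$ disconnects no connected set.

Consider Rule~\ref{rule:branch}. As the tuple is $\sigma$-good, some $T_i$ meets
some piece $P$ on $C$. Among all such pairs $(i,P)$, choose one in which $P$ is
a branch vertex if possible. Then $b_i\in X_i'$, so the child for $(i,P)$
exists, and we move to it. There are two kinds of step.
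\begin{itemize}
\item \emph{Vertex step: $P$ is a branch vertex.} Here
$P\subseteq\com_i(X_i')$, so only $\com_i(X_i')$ is deleted.
\item \emph{Thread step: $P$ is a thread.} The neighbors of $P$ in $H-P$ are
branch vertices on $C$, and by our choice no $T_j$ contains one. Being
connected, each $T_j$ is thus disjoint from $P$ or contained in $P$. So deleting
$P$ leaves each $T_j$ unchanged or empty, and it empties $T_i$.
\end{itemize}
In both cases it remains to check the deletion of $\com_i(X_i')$. A connected
subset $T_j$ of a star can be disconnected only by deleting the center $b_j$. If
$b_j\in\com_i(X_i')$, then $X_i'=\set{b_j}$. Hence $b_i=b_j$, so $i=j$, and all
of $T_j$ is deleted. This proves~\eqref{eq:inv} for the child.

Now count the steps that use a fixed index $i$. At most one is a thread step,
because $T_i$ is empty afterwards. The first $t$ vertex steps put $t$ distinct
vertices into $\com_i(X_i)$. From then on $|X_i|\le t-1$: otherwise these
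vertices would be clauses, as $|X_i|\ge2$, and would form a $K_{t,t}$ with $t$
variables of $X_i$. Each later vertex step removes a variable from $X_i$, since
its vertex is still in $H$ whereas $\com_i(X_i)$ has already been deleted. As
$X_i$ stays nonempty, there are at most $t-2$ such steps.

So each index is used at most $2t-1$ times, and the descent never reaches depth
$2kt$. It therefore ends in a leaf that outputs a box. By~\eqref{eq:inv}, this
box contains $(b_1,\dots,b_k)$.
\end{proof}

Every node has at most $q=4k\lceil\log_2n\rceil\le12k\ln n$ children. Hence the
search outputs at most $q^{2kt}$ boxes and takes time $q^{2kt}n^{O(1)}$. This is
an FPT bound: for every integer $m\ge1$ we have $(\ln n)^m/m!\le e^{\ln n}=n$,
and so
\begin{equation}\label{eq:log}
 q^m\le(12km)^m\,n.
\end{equation}

\section{Weak \Forest-Backdoor Sets}

The incidence graph of an $r$-CNF formula is $K_{r+1,r+1}$-free. The first main
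theorem of~\cite{GS12} thus follows from the next one with $t=r+1$.

\begin{theorem}\label{thm:weak}
Given $k$, $t\ge2$, and a CNF formula $F$ whose incidence graph is
$K_{t,t}$-free, one can find a weak \Forest-backdoor set of size at most $k$, or
determine that none exists, in time $(kt)^{O(kt)}n^{O(1)}$.
\end{theorem}

\begin{proof}
Run the search for every $\sigma\in\set{0,1}^k$. For each output box
$X_1\times\dots\times X_k$, let $L_i$ be the clause stating that some variable
of $X_i$ has the value $\sigma_i$, and test whether
$F^*=F\wedge L_1\wedge\dots\wedge L_k$ is satisfiable.

If $F^*$ has a model $\alpha$, pick $x_i\in X_i$ with $\alpha(x_i)=\sigma_i$,
and let $\tau$ be the restriction of $\alpha$ to $\set{x_1,\dots,x_k}$. Then
$F[\tau]$ is satisfiable, and it is acyclic by Lemma~\ref{lem:sound} and
Observation~\ref{obs:star}. We return $\set{x_1,\dots,x_k}$. Conversely, let
$\set{b_1,\dots,b_k}$ be a weak backdoor set of size $k$, witnessed by $\tau$.
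By Lemma~\ref{lem:complete}, the search with $\sigma_i=\tau(b_i)$ outputs a box
containing $(b_1,\dots,b_k)$. Any model of $F$ extending $\tau$ satisfies the
formula $F^*$ of this box.

To test $F^*$, let $R$ be as in Lemma~\ref{lem:sound}. A clause in
$\com_i(X_i)$ contains all literals of $L_i$, so dropping the clauses in $R$
from $F^*$ gives an equivalent formula. By Lemma~\ref{lem:sound}, each cycle of
its incidence graph passes through some $L_i$, passes through one of the at most
$k$ variables in $R$, or contains one of the at most $2kt$ chosen pieces. Taking
the $L_i$, these variables, and one vertex from each piece, we obtain a feedback
vertex set of size at most $2k+2kt$. Lemma~\ref{lem:fvs} now decides
satisfiability, and yields a model by fixing the variables one at a time. The
running time follows from~\eqref{eq:log} with $m=2kt$.
\end{proof}

\section{Strong \Forest-Backdoor Sets}

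Here the formula is unrestricted, but a small strong backdoor set itself
excludes large bicliques. The next lemma is a pigeonhole version of the argument
behind the rule ``Killing Same Cycles'' in~\cite{GS12}.

\begin{lemma}\label{lem:biclique}
If $F$ has a strong \Forest-backdoor set $B$ of size $k$, then $\inc(F)$ is
$K_{t,t}$-free for $t=2^k+1$.
\end{lemma}

\begin{proof}
Suppose that $t$ clauses have $t$ variables in common. No clause has a
complementary pair, so each clause survives some assignment to $B$. Since
$t>2^k$, two of the clauses survive the same assignment $\tau$. Since
$t\ge k+2$, they share two variables outside $B$. This gives a $4$-cycle in
$\inc(F[\tau])$, a contradiction.
\end{proof}

\noindent
As $k\le2^k$, the following theorem implies the second main theorem
of~\cite{GS12}.

\begin{theorem}\label{thm:strong}
Given $k$ and a CNF formula $F$, one can find a strong \Forest-backdoor set of
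size at most $k$, or determine that none exists, in time
$2^{O(k^24^k)}n^{O(1)}$.
\end{theorem}

\begin{proof}
Run the search with $t=2^k+1$ for every $\sigma\in\set{0,1}^k$. Try all ways of
selecting one output box for each $\sigma$, and intersect the $2^k$ selected
boxes coordinate by coordinate. If some intersection contains a tuple
$(x_1,\dots,x_k)$, return $B=\set{x_1,\dots,x_k}$. Otherwise answer \textsc{No}.

Suppose that $B$ is returned, and let $\tau$ be any assignment to $B$. By
Lemma~\ref{lem:sound} the tuple is $\sigma$-good for
$\sigma=(\tau(x_1),\dots,\tau(x_k))$, so $F[\tau]$ is acyclic by
Observation~\ref{obs:star}. Conversely, let $\set{b_1,\dots,b_k}$ be a strong
backdoor set of size $k$. Then $(b_1,\dots,b_k)$ is $\sigma$-good for every
$\sigma$. By Lemmas~\ref{lem:biclique} and~\ref{lem:complete}, it lies in an
output box for every $\sigma$, so some intersection is nonempty.

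There are at most $q^m$ selections, where $m=2kt\cdot2^k=O(k4^k)$. The running
time follows from~\eqref{eq:log}.
\end{proof}

\noindent
Once $B$ is found, the fraction of assignments that satisfy $F$ is the average
of this fraction over the at most $2^k$ acyclic formulas $F[\tau]$. So SAT and
\#SAT are FPT in the size of a smallest strong \Forest-backdoor set.

\section{Conclusion}

Both theorems of Gaspers and Szeider follow from one fact: in a biclique-free
incidence graph, the $k$-tuples of stars with distinct centers that meet all
cycles can be covered by few boxes of solutions. The proof does not give the
linear dependence on the input length achieved in~\cite{FLMRS,DGGSW,BMSS}. It is
also specific to forests, since it relies on all vertices of a thread lying on
the same cycles. This fits the result of Bilyk et al.~\cite{BMSS} that exact
detection of strong backdoor sets is W[1]-hard for every fixed target treewidth
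of at least $2$.

\end{document}
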